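\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Where a long anharmonic chain breaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
A chain of Brownian particles, joined by $N$ bonds with a strictly convex potential, is stretched from one end at strain rate $\ve$ until some bond reaches a given length. We find the law of the broken bond as the noise intensity $\si$ tends to zero, assuming only that $\si^2\ln N\to0$ and $\ve N^2\ln N\to0$. For fixed $N$ this covers every way in which $\ve$ can vanish, including the critical case $\ve\asymp\si$ and stretching on and beyond Kramers' timescale. Long chains have two thresholds instead of one. The break ceases to be uniformly distributed at $\ve\asymp\si/(N^2\sqrt{\ln N})$, and it settles on the last bond at $\ve\asymp\si/(N\sqrt{\ln N})$. The limit laws at both thresholds are explicit, as is the law of the break time below the first.
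}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60J70, 60K35}
\end{quote}

\section{Introduction}

When a polymer is pulled at one end, two effects decide where it snaps. Tension takes time to travel, so the bonds near the pulled end carry the greatest load. Thermal noise, on the other hand, gives every bond a chance to fail first. The outcome should depend on the rate of pulling, the temperature and the length of the chain.

A simple model of this competition is the system
\begin{equation}\label{sde}
\dd x_i=\big(U'(x_{i+1}-x_i)-U'(x_i-x_{i-1})\big)\dd t+\si\dd W_i,\qquad 1\le i<N,
\end{equation}
where the $W_i$ are independent Brownian motions, $x_0=0$ and $x_N=Na(1+\ve t)$. The potential $U$ is strictly convex, and the chain breaks when one of its $N$ bonds reaches length $b>a$.

Allman and Betz \cite{AB} treated the case $N=2$. They proved that the right bond breaks if $\ve\gg\si|\ln\si|^{1/2}$, and that each bond breaks with limiting probability $1/2$ if $\si^{-2/3}e^{-\si^{-2/3}}\ll\ve\ll\si|\ln\si|^{-1/2}$. A variant in which the bonds pass an inflection point of $U$ was studied in \cite{ABH}.

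The strongest results known to us are those of Aurzada, Betz and Lifshits, for fixed $N$. For quadratic $U$ they showed \cite{ABL1,ABL2} that the last bond breaks if $\ve\gg\si$. If $\ve\ll\si$ and $\si^2|\ln\ve|$ tends to $0$ or to $\infty$, the bonds break with probabilities proportional to $1,2,\dots,2,1$, as predicted by Lee \cite{Lee} for a chain at rest. The break time then has a Gumbel or an exponential limit law, respectively. The cases $\ve\asymp\si$ and $\si^2|\ln\ve|\asymp1$ are left open in \cite{ABL1}. In \cite{ABL3} the same authors treated non-quadratic $U$, by comparison with a Gaussian process, when $\ve\ll\si$ and $\si^2|\ln\ve|^3\to0$. They also raised there the problem of letting $N$ grow. Their later paper \cite{ABL4} gives a scaling limit for long harmonic chains, in a scaling which they point out is unsuitable for rupture. In physics, the effect of delayed stress propagation on long chains has been described non-rigorously by Fugmann and Sokolov \cite{FS}. Related sharp results on rare transitions in fixed dimension include \cite{DLLN}, for exit from a static domain, and \cite{Ber}, for a slowly oscillating potential.

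Theorem \ref{main} below gives the law of the broken bond for anharmonic potentials, with no gaps between regimes, no lower bound on $\ve$, and $N$ as large as $\exp(o(\si^{-2}))$. For $\ve\ll\si$ the answer is a single formula: the weights $1,2,\dots,2,1$ are multiplied by $e^{\kappa i(i-1)}$, with an explicit $\kappa$. This factor is invisible for fixed $N$, but for long chains it produces two separate transitions. Theorem \ref{time} gives the break time, including the case $\si^2|\ln\ve|\asymp1$.

The proof does not approximate the chain by a Gaussian process, except when $\ve\asymp\si$. We compare it with a local Gibbs measure, as in Yau's relative entropy method \cite{Yau}. Adding a small drift makes this measure the exact law at each time, a device known from escorted free energy simulations \cite{VJ}. The exit rates are then read off from a martingale, in the spirit of \cite{BeL}. The errors are controlled by the forward--backward martingale bound of \cite{KV,LZ} and by Poincar\'e inequalities on short blocks. For this reason the spectral gap of the whole chain need not be large compared with the exit rate.

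We do not treat chains stretched so fast that $\ve N^2\ln N\not\to0$, and in the critical case the limit is an Ornstein--Uhlenbeck exit probability for which we have no closed form.

\section{The model and main result}

Fix $0<a<b$. We assume that
\begin{itemize}
\item[(U)] $U\in\mathcal C^3(\R)$, $U'''$ is bounded, and $0<u_0\le U''\le u_1$.
\end{itemize}
The values of $U$ beyond $b$ do not affect the break. Potentials which are convex only near $[a,b]$, such as those of \cite{AB,ABL3}, are covered by Proposition \ref{local}.

Let $\PP$ be the law of the solution of \eqref{sde} with $x_i(0)=ia$. The bond lengths $r_i=x_i-x_{i-1}$ have average $q(t)=a(1+\ve t)$. The break time and the broken bond are
\[
\tau=\inf\{t\ge0:\max_i r_i(t)\ge b\},\qquad I=\min\{i:r_i(\tau)\ge b\}.
\]
Clearly $\tau\le t_*:=(b-a)/(a\ve)$. All limits are taken as $\si\downarrow0$, with $\ve=\ve(\si)>0$ and $N=N(\si)\ge2$ such that
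\begin{equation}\label{H}
\si^2\ln N\to0,\qquad \ve N^2\ln N\to0 .
\end{equation}
The first condition prevents the chain from breaking at once. The second says that it relaxes in a time much shorter than $t_*$. For fixed $N$, \eqref{H} just means $\ve\to0$. We put
\[
\delta=\frac{a\ve}{\si},\qquad u=U''(b),\qquad m_1=m_N=1,\qquad m_i=2\quad(1<i<N).
\]

To describe the critical case, let $(Y(s))_{s\in\R}$ be the stationary solution of
\[
\dd Y_i=u(Y_{i+1}-2Y_i+Y_{i-1})\dd s+\dd W_i,\qquad Y_0=Y_N=0 .
\]
For $\delta_0>0$ the processes
\begin{equation}\label{OU}
Z_i(s)=Y_i(s)-Y_{i-1}(s)+\delta_0\Big(s+\frac{i(i-1)}{2u}\Big),\qquad 1\le i\le N,
\end{equation}
tend to $\pm\infty$ as $s\to\pm\infty$. Let $P_i(\delta_0)$ be the probability that $Z_i$ is the first of them to vanish.

\begin{theorem}\label{main}
Assume {\rm(U)} and \eqref{H}.
\begin{enumerate}
\item (Fast stretching) If $\liminf\delta>0$ and $\delta N\to\infty$, then $\PP\{I=N\}\to1$.
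\item (Critical stretching) If $N$ is fixed and $\delta\to\delta_0\in(0,\infty)$, then $\PP\{I=i\}\to P_i(\delta_0)\in(0,1)$ for each $i$.
\item (Slow stretching) If $\delta\to0$, put
\[
\ell=\ln\frac1\delta+\max\Big\{0,\ln\frac1{\delta N}\Big\},\qquad \kappa=\delta\sqrt{\ell/u}.
\]
Then
\[
\sum_{i=1}^N\bigg|\PP\{I=i\}-\frac{m_i\,e^{\kappa i(i-1)}}{\sum_{j=1}^N m_j\,e^{\kappa j(j-1)}}\bigg|\to0 .
\]
\end{enumerate}
\end{theorem}

Every sequence of parameters satisfying \eqref{H} has a subsequence of one of these three types. The two thresholds for long chains can be read off as follows.

\begin{corollary}\label{cor}
Assume {\rm(U)} and \eqref{H}.
\begin{itemize}
\item[(a)] If $\delta N^2\sqrt{\ln N}\to0$, then $\sum_i|\PP\{I=i\}-m_i/(2N-2)|\to0$.
\item[(b)] If $N\to\infty$ and $\delta N^2\sqrt{3(\ln N)/u}\to\theta\in(0,\infty)$, then $I/N$ converges in law. The limit has density proportional to $e^{\theta x^2}$ on $[0,1]$.
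\item[(c)] If $N\to\infty$ and $\delta N\sqrt{(\ln N)/u}\to\theta\in(0,\infty)$, then
\[
\PP\{I=N\}\to\tanh\theta,\qquad \PP\{I=N-j\}\to2e^{-2\theta j}\tanh\theta\quad(j\ge1).
\]
\item[(d)] $\PP\{I=N\}\to1$ if and only if $\delta N\sqrt{\ln N}\to\infty$.
\end{itemize}
\end{corollary}

At mean bond length $q$, the cheapest broken configuration has one bond of length $b$ and all others of length $p=(Nq-b)/(N-1)$. Its excess energy is
\[
E(q)=U(b)+(N-1)U(p)-NU(q).
\]
Define the rate
\[
K(q)=\frac{2\sqrt{N(N-1)}}{\si\sqrt\pi}\,\big(U'(b)-U'(p)\big)\,\frac{U''(q)^{(N-1)/2}}{U''(p)^{(N-2)/2}}\;e^{-2E(q)/\si^2}.
\]

\begin{theorem}\label{time}
Assume {\rm(U)}, \eqref{H} and $\delta N^2\sqrt{\ln N}\to0$. Then, uniformly in $t\in[0,t_*]$ and $S\subset\{1,\dots,N\}$,
\[
\PP\{\tau\le t,\ I\in S\}=\Big(1-\exp\Big\{-\int_0^tK(q(s))\dd s\Big\}\Big)\sum_{i\in S}\frac{m_i}{2N-2}+o(1).
\]
\end{theorem}

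\begin{itemize}
\item For fixed $N$, Theorem \ref{time} applies whenever $\ve\ll\si$. Note that $E'(q)=N(U'(p)-U'(q))<0$ for $q<b$. So if $\si^2|\ln\ve|\to2E(q_0)$ with $q_0\in(a,b)$, then $q(\tau)\to q_0$ in probability.
\item For $U(r)=r^2/2$, $a=1$ and $b=2$, the value $K(a)$ is the rate found in \cite{ABL1} for very slow pulling.
\item Proposition \ref{poisson} gives the joint law of $(\tau,I)$ throughout the slow regime, in terms of less explicit rates.
\end{itemize}

\section{Proof}

The constants $c,C>0$ depend only on $U$, $a$ and $b$, and $\si$ is always taken sufficiently small. Estimates are uniform in the bond indices and in $t\in\cT:=[-1/\ve,2b/(a\ve)]$. We write $\beta=2/\si^2$, and we let the solution of \eqref{sde} continue after $\tau$.

We use two facts from \cite{BL}. Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem). A probability density $e^{-\Phi}$ on an affine space, with $\nabla^2\Phi\ge\alpha>0$, satisfies the Poincar\'e inequality $\operatorname{Var}f\le\alpha^{-1}\EE|\nabla f|^2$.

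\subsection{An alternative formulation}

As in \cite{AB}, we study the deviation of the chain from a deterministic path. Our path is driven by the thermal tension instead of the force $U'$. This gives an exact cancellation in Lemma \ref{resid}.

For $g\in\R$, let $M(g)$ be the mean of the probability density proportional to
\begin{equation}\label{tilt}
e^{-\beta(U(r)-gr)} .
\end{equation}
Define $r_g$ by $U'(r_g)=g$. The variable $(r-r_g)/\si$ has an unnormalised density within $C\si|x|^3e^{-u_0x^2}$ of $e^{-U''(r_g)x^2}$, so each of its moments is Gaussian up to $O(\si)$. The second and third cumulants of \eqref{tilt} are $M'/\beta$ and $M''/\beta^2$. Hence $M=r_g+O(\si^2)$, $M'=1/U''(r_g)+O(\si)$ and $M''=O(1)$. The tension $F=M^{-1}$ therefore satisfies
\begin{equation}\label{F}
F=U'+O(\si^2),\qquad F'=U''+O(\si),\qquad |F''|\le C .
\end{equation}

Let $z_0=0$, $z_N=Nq(t)$, $q_i=z_i-z_{i-1}$ and $g_i=F(q_i)$, where
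\[
\dot z_i=g_{i+1}-g_i,\qquad 1\le i<N .
\]
We start this equation at time $-1/\ve$, from the unique configuration with $g_{i+1}-g_i=a\ve i$ for $1\le i<N$. Put
\[
d_i=N(N-1)-i(i-1),\qquad\text{so that}\quad N(N-i)\le d_i\le2N(N-i).
\]

\begin{lemma}\label{profile}
We have $\dot q_i=a\ve(1+O(\ve N^2))$. Consequently $g_N-g_i=(1+o(1))a\ve d_i/2$ and $|q_i-q|\le C\ve N^2$.
\end{lemma}

\begin{proof}
Initially $\dot q_i=a\ve$ for all $i$. We work up to the first time at which $\max_i|\dot q_i|=2a\ve$. If $\Delta$ is the discrete Neumann Laplacian on $\{1,\dots,N\}$, then
\[
\ddot g_i=F'(q_i)(\Delta\dot g)_i+F''(q_i)\dot q_i^2 .
\]
Let $D=-\langle\dot g,\Delta\dot g\rangle=\sum_i(\dot g_{i+1}-\dot g_i)^2$. Since $|\Delta\dot g|^2\ge cD/N^2$,
\[
\dot D\le-c|\Delta\dot g|^2+C\ve^2\sqrt N\,|\Delta\dot g|\le-cD/N^2+C\ve^4N .
\]
Initially $\dot g_i=a\ve F'(q_i)$ and $|q_{i+1}-q_i|\le C\ve N$, so $D\le C\ve^4N^3$. By the differential inequality this bound persists. Hence $|\dot g_i-\dot g_j|\le\sqrt{ND}\le C\ve^2N^2$.

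Also $|g_{i+1}-g_i|=|\dot q_1+\dots+\dot q_i|\le2a\ve N$, so $|q_i-q_j|\le C\ve N^2$. Thus the numbers $\dot q_i=\dot g_i/F'(q_i)$ differ by at most $C\ve^2N^2$, and their average is $a\ve$. In particular the level $2a\ve$ is never reached. Summing twice gives the formula for $g_N-g_i$.
\end{proof}

Now set
\[
y_i=\frac{x_i-z_i}{\si},\qquad \xi_i=y_i-y_{i-1}=\frac{r_i-q_i}{\si},\qquad h_i=\frac{b-q_i}{\si}.
\]
Bond $i$ breaks when $\xi_i$ reaches $h_i$. By Lemma \ref{profile},
\begin{equation}\label{h}
\dot h_i=-\delta(1+o(1)),\qquad h_i-h_{i+1}\asymp\delta i,\qquad h_i(0)\asymp1/\si .
\end{equation}
The process $y\in\R^{N-1}$ solves
\begin{equation}\label{y}
\dd y=-\nabla V(t,y)\dd t+\dd W,
\end{equation}
where
\[
V=\sum_{i=1}^NV_i(t,\xi_i),\qquad V_i(t,x)=\si^{-2}\big(U(q_i+\si x)-g_i\si x\big).
\]
Write $L=\frac12\sum_j\partial_{y_j}^2-\nabla V\cdot\nabla$ for its generator. Let $\nu_i\propto e^{-2V_i}$ and $\mu=\mu_t\propto e^{-2V}$ be probability densities on $\R$ and $\R^{N-1}$. Thus $\mu$ is the product of the $\nu_i$, conditioned on $\sum_i\xi_i=0$.

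By the choice of $F$, \emph{each $\nu_i$ has mean zero at all times}. We have $u_0\le V_i''\le u_1$, and $\nu_i(V_i')=0$ gives $|V_i'(0)|\le C$. Moreover $\partial_tV_i'(x)=\si^{-1}\dot q_i\,(U''(q_i+\si x)-F'(q_i))$, so by \eqref{F},
\begin{equation}\label{dtV}
|\partial_tV_i'(x)|\le C\min\{\delta,\ \ve(1+|x|)\}.
\end{equation}

We first collect some properties of $\mu$, all uniform in $N$. Let $\rho_i$ and $\rho_{ij}$ be the densities of $\xi_i$ and of $(\xi_i,\xi_j)$ under $\mu$.

\begin{lemma}\label{static}
\begin{itemize}
\item[(a)] $-(\ln\rho_i)''\asymp1$ and $|(\ln\rho_i)'(0)|\le C$. In particular $ce^{-Cx^2}\le\rho_i(x)\le Ce^{-cx^2}$.
\item[(b)] Condition on one or two coordinates, with sum $s\ge0$. Then any other coordinate has variance at most $C$ and mean in $[-C(1+s/N),C]$.
\item[(c)] If $N\ge3$, $i\ne j$ and $x,x'\ge C$, then $\rho_{ij}(x,x')\le2\rho_i(x)\rho_j(x')$.
\item[(d)] Let $i\in J$ and $|J|=n\ge2$. The laws of $(\xi_j)_{j\notin J}$ under $\mu$ and under $\mu(\,\cdot\,|\xi_i=x)$ are within $C(1+|x|)/\sqrt n$ in total variation.
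\item[(e)] If $\nu_i(X_i)=0$ and $|X_i(x)|\le1+x^2$ for all $i$, then $\|\sum_iX_i(\xi_i)\|_{L^4(\mu)}\le C\sqrt N$.
\item[(f)] For $j\ne i$,
\begin{equation}\label{score}
\tfrac12(\ln\rho_i)'(x)=\mu\big(V_j'(\xi_j)\,\big|\,\xi_i=x\big)-V_i'(x).
\end{equation}
If the $V_j$ depend on a parameter $\alpha$, with $u_0\le V_j''\le u_1$ and $|\partial_\alpha V_j'|\le\eta$ for all $j$, then $|\partial_\alpha(\ln\rho_i)'|\le C\eta$. This part does not require the $\nu_j$ to be centred.
\end{itemize}
\end{lemma}

\begin{proof}
For a set $A$ of $n$ indices, let $f_A$ be the convolution of the $\nu_j$, $j\in A$. We claim that
\begin{equation}\label{fA}
\frac{2u_0}n\le-(\ln f_A)''\le\frac{2u_1}n,\qquad |(\ln f_A)'(0)|\le\frac C{\sqrt n},\qquad f_A(0)\asymp\sup f_A\asymp\frac1{\sqrt n}.
\end{equation}
The first lower bound follows from Pr\'ekopa's theorem, since $2\sum_AV_j(\xi_j)-u_0(\sum_A\xi_j)^2/n$ is convex. For the upper bound, write $f_A(s)$ as a multiple of the integral of $\exp\{-2\sum_AV_j(s/n+\zeta_j)\}$ over $\{\sum\zeta_j=0\}$. Then $-(\ln f_A)''$ is an average of $2n^{-2}\sum_AV_j''$ minus a variance. The other bounds follow, because $f_A$ has mean zero and variance at most $Cn$, and $\int f_A'=0$.

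(a) Apply \eqref{fA} to $\rho_i(x)\propto\nu_i(x)f_{\{i\}^c}(-x)$.

(b) The conditional density of $\xi_j$ is proportional to $\nu_j(x)f_A(-s-x)$, where $A$ consists of the remaining indices. Its logarithm has second derivative $\asymp-1$, and first derivative at $0$ in $[-C(1+s/N),C]$. This gives the claim. If $A$ is empty, then $N\le3$ and $\xi_j=-s$.

(c) We have $\rho_{ij}(x,x')\propto\nu_i(x)\nu_j(x')f_{\{i,j\}^c}(-x-x')$. For $s\le x$ and $s'\le x'$, log-concavity gives
\[
\rho_{ij}(x,x')\rho_{ij}(s,s')\le\rho_{ij}(x,s')\rho_{ij}(s,x').
\]
Integrating over such $s,s'$ yields $\rho_{ij}(x,x')\,\mu\{\xi_i\le x,\xi_j\le x'\}\le\rho_i(x)\rho_j(x')$. Now use (a).

(d) The conditional density is proportional to $f_{J\setminus\{i\}}(-x-s)\prod_{j\notin J}\nu_j(\xi_j)$, where $s=\sum_{j\notin J}\xi_j$. Its logarithmic derivative in $x$ is a centred function of $s$ with Lipschitz constant $C/n$. By \eqref{fA}, the conditional variance of $s$ is at most $Cn$. So the $x$-derivative of the density has $L^1$ norm at most $C/\sqrt n$. Integrate from $x'$ to $x$, and average over $x'$ with respect to $\rho_i$.

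(e) If $|A|\le2N/3$, the law of $(\xi_j)_{j\in A}$ has density $f_{A^c}(-\sum_A\xi_j)/f_{\{1,\dots,N\}}(0)\le C$ with respect to $\prod_A\nu_j$. Split the sum into two such parts and use the fourth moment bound for independent centred variables.

(f) To obtain \eqref{score}, eliminate $\xi_j$ by the constraint and differentiate under the integral. Averaging over $j$, we may replace $V_j'$ in \eqref{score} by $\Xi=(N-1)^{-1}\sum_{j\ne i}V_j'(\xi_j)$. The $\alpha$-derivative of the right-hand side is then
\[
O(\eta)-2\operatorname{Cov}\Big(\Xi,\sum_{j\ne i}\partial_\alpha V_j\,\Big|\,\xi_i=x\Big).
\]
In the variables $\xi$, the two functions have gradients of length at most $C/\sqrt N$ and $\eta\sqrt N$. The Poincar\'e inequality bounds the covariance by $C\eta$.
\end{proof}

In the variables $y$ we have $c/N^2\le\nabla^2V\le C$. For $\mu(G)=0$ define
\[
\|G\|_{-1}=\sup\{\mu(Gf): f\text{ Lipschitz},\ \mu(|\nabla_yf|^2)\le1\}.
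\]
The Poincar\'e inequality gives $\|G\|_{-1}\le CN\|G\|_{L^2(\mu)}$. For $G=\partial_t\ln\mu_t$ the next lemma does better, in the manner of a second-order Boltzmann--Gibbs principle \cite{GJ}.

\begin{lemma}\label{resid}
$\|\partial_t\ln\mu_t\|_{-1}\le C\ve N$.
\end{lemma}

\begin{proof}
Let $\omega_i=\partial_t\ln\nu_i$. Up to an additive constant, $\partial_t\ln\mu_t=\sum_i\omega_i(\xi_i)$. Since $\nu_i$ always has mass one and mean zero, $\nu_i(\omega_i)=\nu_i(x\omega_i)=0$. By \eqref{dtV}, $|\omega_i|\le C\ve(1+x^2)$. Put
\[
X_i(x)=-\frac1{\nu_i(x)}\int_{-\infty}^x\omega_i\nu_i=\frac1{\nu_i(x)}\int_x^\infty\omega_i\nu_i .
\]
Then $X_i'-2V_i'X_i=-\omega_i$ and $\nu_i(X_i)=\nu_i(x\omega_i)=0$. Using the integral that runs away from the mode of $\nu_i$, we get $|X_i|\le C\ve(1+x^2)$. Hence also $|X_i'|\le C\ve(1+|x|^3)$.

Let $\bar X=N^{-1}\sum_iX_i(\xi_i)$. The vector field $\mathbf X=(X_i(\xi_i)-\bar X)_i$ is tangent to $\{\sum\xi_i=0\}$, and its divergence there is $(1-1/N)\sum_iX_i'$. Therefore
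\[
\sum_i\omega_i=-\mu^{-1}\operatorname{div}(\mu\mathbf X)+R,\qquad R=2\bar X\sum_iV_i'-\frac1N\sum_iX_i' .
\]
By Lemma \ref{static}(a,e), $\|R\|_{L^2(\mu)}\le C\ve$. In the variables $y$, the $j$th component of $\mathbf X$ is $\sum_{i\le j}X_i-j\bar X$, which has $L^2$ norm at most $C\ve\sqrt N$. So if $\mu(f)=0$, integration by parts gives
\[
\mu\Big(f\sum_i\omega_i\Big)=\mu(\mathbf X\cdot\nabla f)+\mu(fR)\le C\ve N\|\nabla_yf\|_{L^2(\mu)}+C\ve\|f\|_{L^2(\mu)}.
\]
The Poincar\'e inequality completes the proof.
\end{proof}

For $s\in\cT$, let $\PP_s$ be the law of \eqref{y} on $\cT\cap[s,\infty)$, started from $\mu_s$ at time $s$.

\begin{proposition}\label{escort}
There is a bounded continuous vector field $v(t,y)$, Lipschitz in $y$, with $\mu_t(|v|^2)\le C\ve^2N^2$ and the following properties. Let $\QQ_s$ be defined like $\PP_s$, but with drift $-\nabla V+v$. Then $y(t)$ has law $\mu_t$ under $\QQ_s$ for every $t\ge s$, and
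\[
\|\PP_s-\QQ_s\|_{TV}\le C\sqrt{\ve N^2}\to0 .
\]
\end{proposition}

\begin{proof}
Freeze $t$, and set $\psi=\frac12\int_0^\infty e^{sL}(\partial_t\ln\mu_t)\dd s$ and $v=\nabla\psi$. The function $\partial_t\ln\mu_t$ has bounded first and second derivatives in $y$. The potential $V$ is uniformly convex with bounded third derivatives, so the first two derivatives of the stochastic flow of $L$ decay exponentially. Hence $v$ is bounded, continuous and Lipschitz in $y$. These bounds may depend on the parameters and are used only qualitatively.

We have $2L\psi=-\partial_t\ln\mu_t$. Thus $\mu(|v|^2)=\mu(\psi\,\partial_t\ln\mu_t)$, and Lemma \ref{resid} gives $\mu(|v|^2)\le C\ve^2N^2$. The same equation reads $\partial_t\mu+\operatorname{div}(\mu v)=0$. So $\mu_t$ solves the Fokker--Planck equation with drift $-\nabla V+v$. For a Lipschitz drift and constant diffusion matrix, this equation has only one probability solution with given initial value \cite[Ch.~9]{BKRS}.

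By Girsanov's theorem, the relative entropy of $\QQ_s$ with respect to $\PP_s$ is at most $\frac12\int_\cT\mu_t(|v|^2)\dd t\le C\ve N^2$. Pinsker's inequality gives the last claim.
\end{proof}

\begin{lemma}\label{tails}
Let $A_n\subset\cT\cap[s,\infty)$ be intervals of length at most one, and let $x_{i,n}\ge0$. Then
\[
\PP_s\Big\{\sup_{A_n}|\xi_i|\ge x_{i,n}\text{ for some }i,n\Big\}\le o(1)+C\sum_{i,n}e^{-cx_{i,n}^2}.
\]
\end{lemma}

\begin{proof}
Put $W_0=W_N=0$. By \eqref{y}, $\sup_{A_n}|\xi_i|$ is at most the oscillation of $W_i-W_{i-1}$ on $A_n$ plus
\[
|\xi_i(\inf A_n)|+C\int_{A_n}\sum_{|j-i|\le1}(1+|\xi_j|)\dd t .
\]
The oscillation has Gaussian tails. So does the displayed functional under $\QQ_s$, by Lemma \ref{static}(a) and Jensen's inequality. Take a union bound for each, and transfer the second to $\PP_s$ by Proposition \ref{escort}.
\end{proof}

It remains to remove the effect of the initial condition. By \eqref{H} we can choose $t_0$ with
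\[
N^2\ln N\ll t_0\ll1/\ve,\qquad t_0\le N^3/\si .
\]

\begin{lemma}\label{start}
\begin{itemize}
\item[(a)] For fixed $\eta\in(0,a]$ and any $t\le t_*$,
\[
\PP\Big\{\sup_{s\le t}\max_i|r_i(s)-q(s)|>2\eta\Big\}\le o(1)+CN(1+t)e^{-c\eta^2/\si^2}.
\]
\item[(b)] $\PP\{\tau\le t_0+1\}\to0$ and $\PP_0\{\tau\le t_0+1\}\to0$.
\item[(c)] If $y$ and $y'$ have laws $\PP$ and $\PP_0$ and are driven by the same noise, then $\EE\sup_{t\ge t_0}|y-y'|=o(1+\delta)$.
\item[(d)] If $\delta$ is bounded, the total variation distance between the laws of $(\tau,I)$ under $\PP$ and $\PP_0$ tends to zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The bond lengths solve the autonomous system
\[
\dd r_i=(\Delta U'(r))_i\dd t+Na\ve\one_{\{i=N\}}\dd t+\si(\dd W_i-\dd W_{i-1}).
\]
The difference of two solutions with the same noise solves a linear equation with nonnegative off-diagonal coefficients. So the coordinatewise order is preserved.

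Let $s_\pm=\pm\eta/(a\ve)$. Let $r^\pm$ be solutions driven by the same noise as $r$, started from the law of the bond lengths at time $s_\pm$ under $\PP_{s_\pm}$. Up to a time shift, these are the chains with laws $\PP_{s_\pm}$. By Lemmas \ref{profile} and \ref{tails}, outside an event of the stated probability we have $|r_i^\pm(s)-q(s)\mp\eta|\le\eta$ for all $i$ and $s\le t$. In that case $r_i^-(0)\le a\le r_i^+(0)$, so $r^-\le r\le r^+$ at all times, and the claim follows.

(b) By \eqref{H}, $N(2+t_0)e^{-c/\si^2}\to0$ and $q(t_0+1)\to a$. Use (a) for $\PP$, and Lemma \ref{tails} for $\PP_0$.

(c) Lemmas \ref{profile} and \ref{static}(a) give $\EE|y(0)-y'(0)|\le C(1+\delta)N^4$. By convexity of $V$, the distance contracts by the factor $e^{-ct/N^2}$ in time $t$.

(d) On $[t_0,t_0+1]$ consider $y(t)+(t_0+1-t)(y'(t_0)-y(t_0))$. This process runs from $y'(t_0)$ to $y(t_0+1)$. It solves \eqref{y} with an extra drift bounded by $C|y'(t_0)-y(t_0)|$. By Girsanov's theorem, Pinsker's inequality and (c), the laws of $y(t_0+1)$ and $y'(t_0+1)$ are within $o(1)$ in total variation. Conclude by (b) and the Markov property.
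\end{proof}

\subsection{Fast stretching}

Here the last bond is so far ahead that the noise cannot close the gap.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $t_N\asymp1/\ve$ be the zero of $h_N$, and put $t'=t_N+c_*N$. If the constant $c_*>0$ is small enough, \eqref{h} gives $h_N(t')\le-c\delta N$ and
\[
h_i(t)\ge c\delta\big(N(N-i)+t'-t\big)\qquad(i<N,\ t\le t').
\]
Our assumptions imply $\sum_{j\ge1}\sum_{n\ge0}e^{-c\delta^2(Nj+n)^2}\to0$. So by Lemma \ref{tails}, with $\PP_0$-probability tending to one, $|\xi_N(t')|\le|h_N(t')|/2$ and $|\xi_i|\le h_i/2$ on $[0,t']$ for all $i<N$.

The margins in these inequalities are at least $c\delta$. By Lemma \ref{start}(b,c), with $\PP$-probability tending to one, bond $N$ has reached length $b$ by time $t'$ and no other bond has.
\end{proof}

\subsection{Critical stretching}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{start}(d) we may work under $\PP_0$. Write $t=t_*+(N^2-1)/(6u)+s$. The average of $i(i-1)/2$ over $i$ is $(N^2-1)/6$. So Lemma \ref{profile} and \eqref{F} give
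\[
-h_i\to\delta_0\Big(s+\frac{i(i-1)}{2u}\Big),\qquad V_i'(t,x)\to ux,
\]
locally uniformly in $s$ and $x$. By Proposition \ref{escort}, the law of $y$ at a fixed $s$ converges to the stationary law of $Y$. Gronwall's inequality now shows that $(\xi_i-h_i)_i$ converges in law to $(Z_i)_i$, uniformly on compact sets. By Lemma \ref{tails} and \eqref{h}, the upper limit of the probability of a break before $s=-s_0$ tends to zero as $s_0\to\infty$.

It remains to check that the index of the first zero is almost surely a continuous functional at $Z$. On compact intervals, given its initial value, $Y$ has a law equivalent to that of Brownian motion. Hence each $Z_i$ takes positive values immediately after its first zero. If $N\ge3$, two different $Z_i$ never vanish together, since nondegenerate planar Brownian motion does not hit points. If $N=2$, they could do so only at the deterministic time when $Z_1+Z_2=0$, and this has probability zero. This proves convergence.

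Finally, with positive probability no $Z_j$ has vanished by a suitable time $-s_0$. From there a continuous path can leave the moving simplex $\{\max_jZ_j<0\}$ through the interior of any given face. By the support theorem, each $P_i(\delta_0)$ is positive.
\end{proof}

\subsection{Slow stretching}

From now on $\delta\to0$, and $\lambda=\ln(1/\delta)$. Note that $\lambda\le\ell\le2\lambda$. We will show that bond $i$ breaks at the rate
\[
k_i(t)=\frac{m_i}2\,|\rho_i'(h_i)| .
\]
Put $k_S=\sum_{i\in S}k_i$ and $k=\sum_ik_i$. By Lemma \ref{static}(a), when $h_i\ge C$ we have
\begin{equation}\label{k}
-(\ln\rho_i)'(h_i)\asymp h_i,\qquad k_i\asymp h_i\rho_i(h_i),\qquad ce^{-Ch_i^2}\le k_i\le Ce^{-ch_i^2}.
\end{equation}
Fix $\Lambda>0$, and let $T$ be the first time at which $\int_0^Tk\dd t=\Lambda$. The terms $o(1)$ below may depend on $\Lambda$, which is sent to infinity last.

\begin{proposition}\label{poisson}
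Uniformly in $t\le T$ and $S\subset\{1,\dots,N\}$,
\[
\PP\{\tau\le t,\ I\in S\}=\int_0^tk_S(s)\exp\Big\{-\int_0^sk\Big\}\dd s+o(1).
\]
\end{proposition}

The plan is to build a function $\varphi_i$ that rises from $0$ to $1$ in a thin layer below $h_i$. Its drift will be close to $k_iG_i$, where $G_i$ is a probability density with respect to $\mu$. We then show that $G_i$ may be replaced by $1$ in time integrals.

First we locate the levels $h_i$ that matter. Let $H=h_N(T)$, so that $h_i\ge H$ on $[0,T]$ for all $i$. Let $\bar h=C_*\sqrt\lambda$, where $C_*\ge\sqrt{3/u}$ is a large constant.

\begin{lemma}\label{levels}
The time $T$ exists, and:
\begin{itemize}
\item[(a)] $H\ge c\min\{1/\si,\sqrt\lambda\}$. In particular $H\to\infty$ and $T<t_*$.
\item[(b)] On $[0,T]$, the function $\sum_ih_ik_i\one_{\{h_i>\bar h\}}$ and its integral are at most $\delta$.
\item[(c)] $\sup_{t\le T}\sum_ih_ik_i\to0$.
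\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x=c_*\min\{1/\si,\sqrt\lambda\}$ with $c_*$ small, so that $h_N(0)>x+1$. While $h_N$ decreases from $x+1$ to $x$, the integral of $k_N$ gains at least $c\delta^{-1}e^{-C(x+1)^2}$. This tends to infinity. So $T$ exists and $H\ge x$.

(b) By \eqref{h}, the $h_i$ are at least $c\delta$ apart. So the sum is at most $C\delta^{-1}\exp\{-c\max(\bar h,h_N)^2\}$. Since $\dot h_N\le-\delta/2$, its integral is at most $C\delta^{-2}\bar he^{-c\bar h^2}$. Take $C_*$ large.

(c) If $t\le1/\delta$, then all $h_i\ge c/\si$ and the sum is at most $CNe^{-c/\si^2}\to0$. Suppose $t>1/\delta$. Lemma \ref{static}(f) and \eqref{dtV} give
\begin{equation}\label{dtrho}
|\partial_t(\ln\rho_i)'|\le C\delta .
\end{equation}
As $\partial_t\ln\rho_i$ has mean zero under $\rho_i$, it follows that $|\partial_t\ln\rho_i(x)|\le C\delta(1+|x|)$. Hence $|\frac{\rm d}{{\rm d}t}\ln k_i|\le C\delta h_i$. If $h_i(t)\le\bar h$, then $k_i\asymp k_i(t)$ on $[t-1/(\delta\bar h),t]$, and so $k_i(t)\le C\delta\bar h\int_0^Tk_i$. Together with (b), this bounds the sum by $C\delta\bar h^2\Lambda+\delta\to0$.
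\end{proof}

Write $\QQ=\QQ_0$, and let $\EE$ be the corresponding expectation. The next lemma is a time-dependent version of the bound of \cite{KV,LZ}.

\begin{lemma}\label{KV}
Let $G(t,y)$ be bounded, with $\mu_t(G)=0$ for all $t$. Suppose that $[0,T]$ splits into finitely many intervals, on each of which $G$ is jointly continuous and extends continuously to the endpoints. Then
\[
\EE\sup_{t\le T}\Big|\int_0^tG(s,y(s))\dd s\Big|\le C\Big(\int_0^T\|G\|_{-1}^2\dd t\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The time reversal of a diffusion with unit noise, Lipschitz drift $\mathbf b$ and positive $\mathcal C^1$ densities $\mu_t$ has drift $-\mathbf b+\nabla\ln\mu_t$ \cite{HP}. Under $\QQ$ the reversed drift is therefore $-\nabla V-v$.

Let $\psi(t,\cdot)\in\mathcal C_c^\infty$ be piecewise constant in $t$. On each interval of constancy, add the forward and backward It\^o formulas. The increments of $\psi$ and the terms in $v$ cancel. Thus $2\int_0^tL\psi\dd s$ is the sum of a forward martingale and an increment of a backward martingale. Each has total variance $\int_0^T\mu(|\nabla\psi|^2)\dd t=4\int_0^T\|L\psi\|_{-1}^2\dd t$. Doob's inequality proves the lemma for $G=L\psi$.

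For fixed $t$, the operator $L$ has a spectral gap and $\mathcal C_c^\infty$ is a core \cite[\S3.2]{BGL}. So $L\mathcal C_c^\infty$ is dense among the centred functions in $L^2(\mu_t)$. By continuity in $t$ and compactness, we can choose $\psi$ as above with $\sup_t\|G-L\psi\|_{L^2(\mu_t)}$ arbitrarily small. With the parameters held fixed, both sides of the inequality pass to the limit.
\end{proof}

We now define the test functions. Let $w=H^{-1/2}$, so that $w\to0$ and $h_iw\ge\sqrt{h_i}\to\infty$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Set
\[
\varphi_i=\Gamma_i\int_{-\infty}^{\xi_i\wedge h_i}\frac{\chi((x-h_i)/w)}{\rho_i(x)}\dd x,\qquad
G_i=\frac{\chi'((\xi_i-h_i)/w)}{w\,\rho_i(\xi_i)},
\]
where $\Gamma_i(t)$ is chosen so that $\varphi_i=1$ for $\xi_i\ge h_i$. Note that $\mu(G_i)=1$.

With $\alpha=-(\ln\rho_i)'(h_i)$, we have $\rho_i(h_i-z)=\rho_i(h_i)e^{\alpha z+O(w^2)}$ for $0\le z\le2w$. Since $\alpha w\to\infty$, it follows that $\Gamma_i=(1+o(1))\alpha\rho_i(h_i)$. That is,
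\begin{equation}\label{ktilde}
\tilde k_i:=m_i\Gamma_i/2=(1+o(1))k_i .
\end{equation}

\begin{lemma}\label{replace}
Uniformly in $S$,
\[
\EE\sup_{t\le T}\Big|\int_0^t\sum_{i\in S}\tilde k_i\,(G_i-1)\dd s\Big|\to0 .
\]
\end{lemma}

\begin{proof}
Let $n_i=\min\{N,\lceil h_i\rceil^4\}$. Choose an interval $J_i\ni i$ of $n_i$ indices, depending only on $i$ and $n_i$. Put $\bar G_i=\mu(G_i\,|\,\xi_j,\ j\notin J_i)$.

The measure $G_i\mu$ is a mixture of the measures $\mu(\,\cdot\,|\xi_i=x)$ with $0\le x\le h_i$. So Lemma \ref{static}(d) gives $\mu(|\bar G_i-1|)\le Ch_i/\sqrt{n_i}\le C/H$ when $n_i<N$. When $n_i=N$ we have $\bar G_i=1$. The terms $\bar G_i-1$ therefore contribute at most $C\Lambda/H\to0$.

Now let $G=\sum_{i\in S}\tilde k_i(G_i-\bar G_i)$, and write $\|\cdot\|$ for the norm of $L^2(\mu)$. Given the bonds outside $J_i$, the free variables are the $y_j$ with $j,j+1\in J_i$. In these variables $\nabla^2V\ge c/n_i^2$. For a test function $f$, let $D_i$ be the sum of $\|\partial_{y_j}f\|^2$ over such $j$. The conditional Poincar\'e inequality gives
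\[
\mu(Gf)\le C\sum_ik_in_i\|G_i\|\sqrt{D_i}\le C\Big(\sum_ik_i^2n_i^4\|G_i\|^2\Big)^{1/2}\Big(\sum_i\frac{D_i}{n_i^2}\Big)^{1/2}.
\]
If $j\in J_i$ then $n_i\ge1+|i-j|$, so the last sum is at most $C\mu(|\nabla f|^2)$. Since $G_i$ is supported on $h_i-2w\le\xi_i\le h_i-w$,
\[
k_i\|G_i\|^2\le\frac{Ch_i\,\rho_i(h_i)}{w\,\rho_i(h_i-w)}\le Ch_i^{3/2}e^{-c\sqrt{h_i}} .
\]
Hence $\|G\|_{-1}^2\le C\sum_ik_ih_i^{18}e^{-c\sqrt{h_i}}=o(1)\,k$. Apply Lemma \ref{KV}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
By Proposition \ref{escort} and Lemma \ref{start}(d), we may replace $\PP$ by $\QQ$. All derivatives below are taken in the unbroken region, where $\xi_i<h_i$ for every $i$, and are set to zero elsewhere.

\smallskip
\emph{Step 1: the drift of $\varphi_i$.} Let
\[
e_i=\frac{\Gamma_i}{\rho_i(\xi_i)}\one_{\{h_i-2w\le\xi_i\le h_i\}},\qquad\text{so that}\quad\mu(e_i)\le Cwk_i .
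\]
Since $\rho_i$ decreases in the layer, we have $\varphi_i\le2we_i$ for $\xi_i\le h_i$. Also $0\le\varphi_i'\le e_i$ and $\mu(\varphi_i'^2)\le\Gamma_i$.

As a function of $\xi_i-h_i$, $\varphi_i$ depends on $t$ only through $\ln\rho_i(h_i-z)-\ln\rho_i(h_i)$, $0\le z\le2w$. By \eqref{h}, \eqref{dtrho} and Lemma \ref{static}(a), this has time derivative $O(\delta w)$. Hence $|\partial_t\varphi_i|\le C\delta(\varphi_i'+w\varphi_i)\le C\delta e_i$.

Bond $i$ has $m_i$ neighbours, and $|\nabla\xi_i|^2=m_i$. So \eqref{score} gives
\[
L\varphi_i=\frac{m_i}2\varphi_i''+\varphi_i'\sum_{|j-i|=1}(V_j'-V_i')=\frac{m_i}2\,\frac{(\rho_i\varphi_i')'}{\rho_i}+\varphi_i'B_i,
\]
where $B_i=\sum_{|j-i|=1}\big(V_j'-\mu(V_j'\,|\,\xi_i)\big)$. The first term on the right equals $\tilde k_iG_i$. Thus
\begin{equation}\label{drift}
|(\partial_t+L)\varphi_i-\tilde k_iG_i|\le Ce_i(1+|B_i|),\qquad \tilde k_iG_i\le Ce_i/w .
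\end{equation}
By Lemma \ref{static}(b), $\mu(|B_i|\mid\xi_i)\le C$ in the layer. So the error in \eqref{drift} has mean at most $Cwk_i$.

The drift $v$ is also negligible. For any numbers $a_i$ we have $|\sum_ia_i\nabla\xi_i|^2\le4\sum_ia_i^2$, and by Cauchy--Schwarz,
\begin{equation}\label{v}
\int_0^T\mu\Big(|v|\Big(\sum_i\varphi_i'^2\Big)^{1/2}\Big)\dd t\le C\sqrt{\ve N^2\Lambda}\to0 .
\end{equation}

\smallskip
\emph{Step 2: two bonds rarely approach the threshold together.} Put $\varphi_S=\sum_{i\in S}\varphi_i$, $\varphi=\sum_i\varphi_i$ and $\Psi=\sum_{i\ne j}\varphi_i\varphi_j$. From $\varphi^2\le\varphi+\Psi$ we get $\varphi\le1+\Psi$. For $t\le T$ let
\[
\zeta=t\wedge\tau\wedge\inf\{s:\Psi(s)\ge1\}.
\]
We claim that $\EE\Psi(\zeta)\to0$, uniformly in $t$. Initially, $\mu_0(\varphi+\Psi)\le CN^2e^{-c/\si^2}\to0$. Before time $\zeta$ we have $\varphi\le2$, so $|\nabla\Psi|^2\le C\sum_i\varphi_i'^2$, and \eqref{v} controls the term $v\cdot\nabla\Psi$ in It\^o's formula. Next, Step 1 gives
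\[
|(\partial_t+L)(\varphi_i\varphi_j)|\le Ce_ie_j(1+|B_i|+|B_j|).
\]
This vanishes if $N=2$, since then $\xi_1=-\xi_2$. If $N\ge3$, its mean is at most $Ck_ik_j(h_i+h_j)$ by Lemma \ref{static}(b,c). Summing and integrating, we get at most $C\Lambda\sup_t\sum_jh_jk_j$. This tends to zero by Lemma \ref{levels}(c), and the claim follows. In particular $\QQ\{\zeta<t\wedge\tau\}\to0$.

\smallskip
\emph{Step 3: an integral equation.} We have
\[
\big|\varphi_S(\zeta)-\one_{\{\tau\le t,\,I\in S\}}\big|\le2\Psi(\zeta)+\varphi(t)\one_{\{\tau>t\}} .
\]
Indeed, if $\zeta=\tau$ then $\varphi_I=1$ and $\sum_{j\ne I}\varphi_j\le\Psi$. If $\zeta<t\wedge\tau$ then $\Psi\ge1$ and $\varphi\le2\Psi$. The remaining case is $\zeta=t<\tau$. The last term has mean at most $Ck(t)$, which tends to zero by Lemma \ref{levels}(c).

It\^o's formula, Steps 1 and 2, and Lemma \ref{replace} now give
\begin{align*}
\QQ\{\tau\le t,\ I\in S\}&=\EE\varphi_S(\zeta)+o(1)=\EE\int_0^\zeta\sum_{i\in S}\tilde k_iG_i\dd s+o(1)\\
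&=\int_0^tk_S(s)\,\QQ\{\tau>s\}\dd s+o(1).
\end{align*}
Taking $S=\{1,\dots,N\}$ and using Gronwall's inequality, we obtain $\QQ\{\tau>t\}=\exp\{-\int_0^tk\}+o(1)$. Substituting this back proves the proposition.
\end{proof}

To find the broken bond, we must compare the rates with each other. Let
\[
\gamma_i=2(g_N-g_i)/\si=(1+o(1))\,\delta d_i .
\]

\begin{lemma}\label{ratio}
On $[0,T]$,
\[
\exp\big\{-\gamma_i\big(h_N+C(1+\gamma_i+h_N/N)\big)\big\}\le\frac{\Gamma_i}{\Gamma_N}\le\exp\{-\gamma_i(h_N-C)\}.
\]
\end{lemma}

\begin{proof}
Let $i<N$. In terms of bond lengths, $\mu$ is proportional to $\exp\{-\beta\sum_j(U(r_j)-g_jr_j)\}$ on $\{\sum_jr_j=Nq\}$. Exchanging $r_i$ and $r_N$ shows that
\[
\frac{\rho_i(h_i-z)}{\rho_N(h_N-z)}=\mu\big(e^{-\gamma_i(h_i-z-\xi_i)}\,\big|\,\xi_N=h_N-z\big)
=\frac1{\mu\big(e^{\gamma_i(h_N-z-\xi_N)}\,\big|\,\xi_i=h_i-z\big)} .
\]
Apply Jensen's inequality to both expressions, and use Lemma \ref{static}(b) and $h_i\le h_N+C\gamma_i$. This gives the stated bounds for the ratio of densities, for all $z\in[0,2w]$. They pass to $\Gamma_i/\Gamma_N$, because $\Gamma_i^{-1}=\int_0^{2w}\chi(-z/w)\rho_i(h_i-z)^{-1}\dd z$.
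\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The claimed law is $\pi_i\propto m_ie^{-\kappa d_i}$. By Proposition \ref{poisson}, $\PP\{\tau>T\}\to e^{-\Lambda}$. So it suffices to show, for each $\Lambda$, that
\begin{equation}\label{goal}
\sum_i|k_i/k-\pi_i|\to0
\end{equation}
uniformly on $[0,T]$ outside a set of vanishing measure with respect to $k\dd t$. By Lemma \ref{levels}(b) we may assume $h_N\le\bar h$, so that $\delta h_N\le C\kappa$. By \eqref{ktilde}, $k_i/k_N=(1+o(1))m_i\Gamma_i/\Gamma_N$. We argue along subsequences.

Suppose first that $\kappa N^2\to0$. Then $\gamma_ih_N\to0$ uniformly, and Lemma \ref{ratio} gives
\begin{equation}\label{flat}
k_i=(1+o(1))\,m_ik_N .
\end{equation}
Since also $\kappa d_i\to0$, this proves \eqref{goal}.

Now suppose that $\kappa N^2$ is bounded away from zero. In the rest of this proof, constants may depend on the subsequence. Then $N\to\infty$ and $\lambda\le C\ln N$. Hence $\si\sqrt\lambda\to0$ by \eqref{H}, and $h_N\asymp\sqrt\lambda$ by Lemma \ref{levels}(a). Lemma \ref{ratio} yields
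\begin{equation}\label{dom}
k_i/k_N\le Ce^{-c\kappa d_i}\le Ce^{-c\kappa N(N-i)} .
\end{equation}
If $\kappa N\to\infty$, both laws in \eqref{goal} concentrate on $i=N$, and we are done.

There remains the case $c/N^2\le\kappa\le C/N$, in which we need $h_N$ to leading order. For any fixed $R$, Lemma \ref{ratio} gives
\begin{equation}\label{near}
k_i/k_N=(1+o(1))\,m_ie^{-\delta h_Nd_i}\qquad\text{when }\kappa d_i\le R,
\end{equation}
because then $\gamma_ih_N$ is bounded and $\gamma_i\to0$. From \eqref{dom} and \eqref{near} we get $k/k_N\asymp1/(\kappa N)$.

On $[0,h_N]$ we have, by \eqref{fA} and $\si h_N\to0$,
\[
-(\ln\rho_N)''(x)=2U''(q_N+\si x)+O(1/N)=2u+o(1).
\]
So $\ln k_N=-uh_N^2+o(\lambda)$. In the present case $\delta N\to0$, so $\ell=\ln(1/(\delta^2N))$, and we arrive at
\[
k/\delta=\exp\{\ell-uh_N^2+o(\lambda)\}.
\]
Recall that $|\dot h_N|\asymp\delta$, and fix $\eta\in(0,1)$. The times at which $uh_N^2\ge(1+\eta)\ell$ contribute $o(1)$ to $\int k\dd t$. Also $uH^2\ge(1-\eta)\ell$ for small $\si$. Otherwise the times at which $H\le h_N\le H+1$ would alone contribute more than $\Lambda$.

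Thus $\delta h_N=(1+o(1))\kappa$ outside a set of vanishing measure, and we may replace $\delta h_N$ by $\kappa$ in \eqref{near}. By \eqref{dom}, the indices with $\kappa d_i>R$ have mass at most $Ce^{-cR}$ under both laws. Letting $R\to\infty$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Put $\eta=\delta N^2\sqrt{\ln N}$. Then $\lambda\le C\ln N+\ln(1/\eta)$, so $\eta\to0$ implies $\kappa N^2\to0$.

(b) Here $\ell\sim3\ln N$, so $\kappa N^2\to\theta$. The claim follows by Riemann sums.

(c) Here $\ell\sim\ln N$, so $\kappa N\to\theta$ and $\kappa d_{N-j}\to2\theta j$. Use dominated convergence and $1+2\sum_{j\ge1}e^{-2\theta j}=\coth\theta$.

(d) We argue along subsequences. If $\liminf\delta>0$, the claim follows from Theorem \ref{main}(1,2). If $\delta\to0$, then $\pi_N\to1$ exactly when $\kappa N\to\infty$. Both $\kappa N$ and $\delta N\sqrt{\ln N}$ tend to zero if $\delta\le N^{-2}$, and both tend to infinity if $\delta\ge N^{-1/2}$. In between, they are comparable.
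\end{proof}

\subsection{The break time}

\begin{proof}[Proof of Theorem \ref{time}]
As just shown, $\kappa N^2\to0$. Hence $\gamma_1\bar h\to0$, and \eqref{flat} holds when $h_N\le\bar h$. By Proposition \ref{poisson} and Lemma \ref{levels}(b), it suffices to prove that
\begin{equation}\label{kK}
\int_0^T|k(t)-K(q(t))|\dd t\to0
\end{equation}
for every $\Lambda$. For $t>T$, both sides of the asserted formula are then within $e^{-\Lambda}+o(1)$ of their values at $T$.

Let $\hat\rho$ be defined like $\rho_N$, but with every $g_j$ replaced by $g_N$. Interpolating linearly between the two sets of tensions, Lemma \ref{static}(f) gives $|(\ln\hat\rho)'-(\ln\rho_N)'|\le C\gamma_1$. As both are probability densities, $|\ln(\hat\rho/\rho_N)(x)|\le C\gamma_1(1+|x|)$.

Put $\hat k=(N-1)|\hat\rho'(h_N)|$. When $h_N\le\bar h$, \eqref{flat} now gives $k=(1+o(1))\hat k$. When $h_N>\bar h$, both functions have negligible integral if $C_*$ is large, since $\hat k\le CNe^{-ch_N^2}$ and $N\le1/\delta$. So \eqref{kK} will follow from $\hat k=(1+o(1))K(q)$ on $[0,T]$.

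Let $\mathcal Z_n$ be the $n$-fold convolution of $e^{-\beta U}$. In the variable $r=q_N+\si x$, the density $\hat\rho$ becomes
\[
R(r)=e^{-\beta U(r)}\,\frac{\mathcal Z_{N-1}(Nq-r)}{\mathcal Z_N(Nq)},\qquad\text{and}\qquad\hat k=(N-1)\si^2|R'(b)| .
\]
Both $p$ and $q$ lie in $[2a-b,b]$. For $s$ in this interval, let $f_{n,s}$ be the density of a sum of $n$ independent variables with law \eqref{tilt} and $g=F(s)$. Then
\begin{equation}\label{Zn}
\mathcal Z_n(r)=f_{n,s}(r)\,e^{-nA(s)-\beta F(s)(r-ns)},\qquad A(s)=-\ln\int e^{-\beta(U(r)-F(s)(r-s))}\dd r .
\end{equation}

The standardised sum converges in law to a Gaussian as $\si\to0$, along any sequence of $n$ and $s$. For bounded $n$ this holds because each summand is asymptotically Gaussian, and for $n\to\infty$ it is Lyapunov's theorem. By \eqref{fA}, the standardised densities are uniformly Lipschitz, so they converge pointwise. Thus, uniformly in $n$ and $s$,
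\begin{equation}\label{lclt}
f_{n,s}(ns)=(1+o(1))\sqrt{\frac{U''(s)}{\pi\si^2n}},\qquad (\ln f_{n,s})'(ns)=O(1/\si).
\end{equation}

Laplace's method gives
\[
A(s)=\beta U(s)+\tfrac12\ln\frac{U''(s)}{\pi\si^2}+\varrho(s),\qquad\varrho\to0\text{ uniformly}.
\]
Moreover $A'=\beta F$, and $F(s)$ is the mean of $U'$ under \eqref{tilt}. Expanding $U'$ to second order around $s$, we get $\beta(F-U')\to U'''/(2U'')$. This says that $\varrho'\to0$ uniformly. Since $(N-1)(q-p)=b-q$ is bounded, it follows that $N\varrho(q)-(N-1)\varrho(p)\to0$. Hence \eqref{Zn} and \eqref{lclt} give
\[
R(b)=\frac{1+o(1)}{\si\sqrt\pi}\sqrt{\frac N{N-1}}\;\frac{U''(q)^{(N-1)/2}}{U''(p)^{(N-2)/2}}\;e^{-\beta E(q)}
\]
and
\[
-(\ln R)'(b)=\beta\big(U'(b)-F(p)\big)+O(1/\si)=(1+o(1))\,\beta\big(U'(b)-U'(p)\big).
\]
The last step uses \eqref{F} and $b-p\ge b-q\ge\si H$. Multiplying the two formulas yields $\hat k=(1+o(1))K(q)$.
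\end{proof}

\subsection{Potentials of finite range}

We close by relaxing (U). Suppose only that the restriction of $U$ to $[a_0,b]$ is $\mathcal C^3$ with $U''>0$, for some $a_0<a$. This includes the potentials of \cite{ABL3}. If $b<2a$, we may also let all pairs of particles interact through a potential that vanishes beyond $b$, as in \cite{AB}.

\begin{proposition}\label{local}
In this setting, assume \eqref{H} and $\si^2|\ln\ve|\to0$. Then Theorem \ref{main} and Corollary \ref{cor} hold. So does Theorem \ref{time}, with $K$ computed from any extension of $U|_{[a_0,b]}$ that satisfies {\rm(U)}.

If $N=2$, $b<2a$ and $U$ is $\mathcal C^3$ on $(0,b]$, then Theorem \ref{main} holds for every $\ve\to0$.
\end{proposition}

\begin{proof}
Choose such an extension, and $\eta>0$ with $a-2\eta>a_0$. If all pairs interact, require also $a-2\eta>b/2$. Since $N(1+t_*)\le C\ve^{-2}$, Lemma \ref{start}(a) shows that, with probability tending to one, no bond of the extended chain drops below $a-2\eta$ before $t_*$. On this event the original and extended chains agree until they break.

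For the second statement, only the case $\ve\le\si^3$ remains. Until the break, $X=x_1-q(t)$ solves
\[
\dd X=\big(U'(q-X)-U'(q+X)\big)\dd t-a\ve\dd t+\si\dd W_1,\qquad X(0)=0,
\]
and the break occurs when $|X|=b-q$. Without the term $-a\ve\dd t$ the problem is symmetric under $X\mapsto-X$, so each bond breaks with probability $1/2$. By Girsanov's theorem, adding this term has relative entropy at most $\delta^2t_*/2\le C\ve/\si^2\to0$. Pinsker's inequality finishes the proof.
\end{proof}

In particular, in the model of \cite{AB}, each side breaks with limiting probability $1/2$ whenever $\ve\ll\si$, with no lower bound on $\ve$, as was expected there. The right side breaks with probability tending to one if and only if $\ve\gg\si$.

\end{document}
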